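\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bh}{\mathbf{h}}
\numberwithin{equation}{section}

\begin{document}

\title[Polynomial congruences in small cubes]
{Equidistribution for polynomial congruences in cubes of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

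\begin{abstract}
Let $p$ be a prime, and consider $r$ congruences of degree $d$ in $n$ variables modulo $p$, with
arbitrary coefficients. Suppose that their leading forms have Birch rank greater than
$r(r+1)^2(d-1)2^{d-1}$. We show that every cube of side $N\leq p$ contains
\[
(1+o(1))N^np^{-r}
\]
solutions as soon as $N/p^{1/d}\to\infty$. The threshold $p^{1/d}$ is best possible.
For one quadratic congruence five variables suffice, and four suffice when $N\geq p^{1/2+\varepsilon}$.
After Weyl differencing, the task is to count the frequencies at which an exponential sum is large.
We do this by showing that such frequencies satisfy linear relations of small height and, for
quadrics, by a non-divergence estimate for a family of lattices indexed by $\F_p^\times$.
\end{abstract}

\maketitle

\section{Introduction}

The number of solutions of a system of polynomial congruences to a prime modulus is well
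understood. Much less is known about where the solutions lie. A classical problem asks how small
a cube can be if it is to contain its share of them, whatever its position and whatever the
coefficients of the system.

Let $d\geq2$ and let $p>d$ be a prime. Let $F=(F_1,\dots,F_r)$ be polynomials in
$\F_p[x_1,\dots,x_n]$ of degree at most $d$, and let $f_i$ be the homogeneous part of $F_i$ of
degree $d$. The \emph{Birch rank} of $F$ is
\[
\rho=n-\dim V^*,\qquad
V^*=\big\{x\in\overline{\F}_p^{\,n}:\ \rank\big(\partial f_i/\partial x_j(x)\big)<r\big\}.
\]
Thus $\rho=n$ for one polynomial with non-singular leading form. A \emph{cube of side $N$} is a
product $\cB\subset\Z^n$ of $n$ intervals, each consisting of $N$ consecutive integers. Put
\[
\cN(F,\cB)=\#\{x\in\cB:\ F_1(x)\equiv\dots\equiv F_r(x)\equiv0 \bmod p\}.
\]
The expected size of $\cN(F,\cB)$ is $N^np^{-r}$. This expectation can fail when $N$ is of order
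$p^{1/d}$. For example, if $p>n\geq r$, the system $F_i=\sum_j j^{i-1}x_j^d$ has $\rho=n-r+1$, while
$F_1$ has no zero in $\{1,\dots,N\}^n$ if $nN^d<p$. Our first result says that it holds in every
larger cube, once $\rho$ exceeds a bound depending only on $r$ and $d$.

\begin{theorem}\label{thm1}
Suppose that $\rho>r(r+1)^2(d-1)2^{d-1}$, and put
\[
\omega=\frac{\rho}{(d-1)2^{d-1}}-r(r+1)^2>0.
\]
For every cube $\cB$ of side $N$ with $p^{1/d}\leq N\leq p$ and every $\varepsilon>0$, we have
\[
\cN(F,\cB)=\frac{N^n}{p^r}\bigg(1+O_{n,r,d,\varepsilon}\Big(\Big(\frac{p}{N^d}\Big)^{\omega-\varepsilon}\Big)\bigg).
\]
In particular, there is a constant $C=C(n,r,d)$ such that $F$ maps every cube of side $N$, with
$Cp^{1/d}\leq N\leq p$, onto $\F_p^r$.
\end{theorem}

For instance, a cubic congruence in $33$ variables with non-singular leading form is soluble in
every cube of side $N$ with $Cp^{1/3}\leq N\leq p$. The closest earlier result that we know for
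general polynomials is due to Schmidt~\cite{Sc}. Expressed in terms of $\rho$, his method gives
an asymptotic formula for
\begin{equation}\label{schmidt}
N\geq p^{\frac1d+\frac{r(d-1)2^{d-1}}{d\rho}+\varepsilon}.
\end{equation}
It approaches the exponent $1/d$ only as the number of variables tends to infinity.

For one quadratic congruence Theorem~\ref{thm1} requires nine variables. A further argument
reduces this number.

\begin{theorem}\label{thm2}
Let $p$ be an odd prime and let $F\in\F_p[x_1,\dots,x_n]$ be a quadratic polynomial with
non-singular quadratic part. Let $\cB$ be a cube of side $N$ with $p^{1/2}\leq N\leq p$, and let
$\varepsilon>0$. If $n\geq5$, then
\[
\cN(F,\cB)=\frac{N^n}{p}\bigg(1+O_{n,\varepsilon}\Big(\Big(\frac{p}{N^2}\Big)^{n/2-1-\varepsilon}\Big)\bigg).
\]
If $n=4$, then
\[
\cN(F,\cB)=\frac{N^4}{p}+O_\varepsilon\big(N^2p^{\varepsilon}\big).
\]
\end{theorem}

\begin{remark}
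For even $n$ the exponent $n/2-1$ cannot be increased, since a non-singular quadratic form has
$p^{n-1}\pm(p-1)p^{n/2-1}$ zeros in a cube of side $p$. For $n=4$ we have not been able to remove
the factor $p^\varepsilon$ from the range of $N$ in which there is an asymptotic formula.
\end{remark}

\begin{remark}
Birch's theorem~\cite{Bi} for a \emph{fixed} system of equations over $\Z$ assumes that
$\rho>r(r+1)(d-1)2^{d-1}$. Our hypothesis is stronger by a factor $r+1$ in Theorem~\ref{thm1}, and
agrees with his in the first part of Theorem~\ref{thm2}. We do not claim that these numbers of
variables are the least possible.
\end{remark}

\subsection{A brief history}
Solutions of congruences in incomplete residue systems were counted by Mordell~\cite{Mo} and
Chalk~\cite{Ch}, by completing exponential sums. Deligne's estimates made it possible to treat
general varieties in this way; see Fujiwara~\cite{Fu}, Shparlinski and Skorobogatov~\cite{SS}, and
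Fouvry~\cite{Fo}. Completion requires $N$ to exceed $p^{1/2}$ by a power of $p$. For a smooth affine
quadric it reaches cubes of side about $p^{1/2+1/(2n)}$. Schmidt~\cite{Sc} passed below $p^{1/2}$
for $d\geq3$ by using Weyl differencing in place of completion.

More is known for congruences of special shape. A quadratic form in at least four variables has a
non-trivial zero of size $O(p^{1/2}\log p)$ by a theorem of Heath-Brown~\cite{HB}, and
Cochrane~\cite{Co} removed the logarithm. These results concern homogeneous congruences and cubes
centred at the origin. Near the threshold $p^{1/2}$, Ayyad, Cochrane and Zheng~\cite{ACZ} treated
$x_1x_2\equiv x_3x_4$, and Cochrane and Zheng~\cite{CZ} treated inhomogeneous diagonal congruences
in four variables. Baier, Bhandari and Haldar~\cite{BBH} reached the exponent $1/2+\varepsilon$ for
diagonal quadratic congruences modulo high powers of a prime. In higher degree, Cochrane,
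Ostergaard and Spencer~\cite{COS} found solutions of size about $p^{1/d}$ for diagonal congruences.
Cochrane, Kydoniatis, Ostergaard, Spencer and Wilson~\cite{CKOSW} solved additive congruences
$g_1(x_1)+\dots+g_n(x_n)\equiv c \bmod q$ of degree $d$, in sufficiently many variables, in all cubes
of side $\gg q^{1/d+\varepsilon}$.

\subsection{Principle of the proof}
Take $r=1$, and suppose that $N^d$ is a large constant multiple of $p$. We have to bound
$\sum_{t\neq0}|S(t)|$, where $S(t)$ is the average of $e(tF(x)/p)$ over $\cB$. Suppose that
$|S(t)|^{2^{d-1}}\geq\xi$. The method of Weyl, Davenport and Birch shows that
\begin{equation}\label{sketch}
t\Psi(\bh)\equiv y \bmod p,\qquad |y|<B^{d-1},
\end{equation}
holds for a proportion about $\xi$ of all $\bh$ with $|\bh|<B$. Here $\Psi$ is the multilinear map
attached to the leading form. If the coefficients were bounded, a single solution with
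$\Psi(\bh)\not\equiv 0$ would show that $t$ is a fraction of small height. With arbitrary
coefficients it does not, because $\Psi(\bh)$ can be any vector modulo $p$.

We therefore compare two such frequencies $t$ and $t'$. Multilinearity forces the two conditions
\eqref{sketch} to hold together for a proportion $\gg\xi^2$ of all $\bh$. When $B$ is a large
multiple of $\xi^{-2/\rho}$, some common solution has $\Psi(\bh)\not\equiv0$. Dividing one congruence
by the other eliminates the coefficients, and shows that $t/t'$ is a fraction of height less than
$B^{d-1}$. Hence there are $O(\xi^{-4(d-1)/\rho})$ such frequencies, which is few enough if $\rho$
is large.

For quadrics we halve this exponent. When $B$ is small, the fractions $t/t'$ lift consistently to
$\Q$, and Graham's problem on greatest common divisors gives the required count. When $B$ is
large, we view \eqref{sketch} as a short vector in a lattice $\Lambda_t$, and follow this lattice
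as $t$ is multiplied by ratios of primes.

Several of these ideas have antecedents. Large values of an exponential sum at two real frequencies
are played against each other by Bentkus and G\"otze~\cite{BG} and by Rydin Myerson~\cite{RM}.
Lemma~\ref{intersect} adapts Lovett's correlation inequality~\cite{Lo} for multilinear maps over
finite fields. The use of lattices to reach five variables follows G\"otze's work~\cite{Go} on
ellipsoids, and the weighted covolumes in Lemma~\ref{nondiv} are modelled on those of Eskin,
Margulis and Mozes~\cite{EMM}.

\section{Preliminaries and Notation}

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$. For a real vector $v$, we let $|v|$ be its largest coordinate in
absolute value and $\|v\|$ the largest distance of a coordinate from $\Z$. We lift the
coefficients of $F$, and all vectors over $\F_p$, to integers in any way. Implied constants may
depend on $n$, $r$, $d$ and $\varepsilon$, but never on $p$, $F$ or $\cB$. We may suppose
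throughout that $\varepsilon$ is small.

\subsection{Multilinear forms}
For $\bh=(h_1,\dots,h_{d-1})$, with each $h_k$ a vector of length $n$, let $\Psi(\bh)$ be the
$r\times n$ matrix with entries
\[
\Psi_{ij}(\bh)=\sum_{j_1,\dots,j_{d-1}}
\frac{\partial^df_i}{\partial x_j\,\partial x_{j_1}\cdots\partial x_{j_{d-1}}}\,
h_{1,j_1}\cdots h_{d-1,j_{d-1}}.
\]
We regard $t\in\F_p^r$ as a row vector. If all the $h_k$ but one are fixed, then $t\Psi(\bh)$ is a
linear function of the remaining one, given by a symmetric matrix.

\begin{lemma}\label{singular}
Let $1\leq B\leq p$. The number of $\bh\in\Z^{(d-1)n}$ with $|\bh|<B$ for which $\Psi(\bh)$ has
rank less than $r$ modulo $p$ is $O(B^{(d-1)n-\rho})$.
\end{lemma}

\begin{proof}
Let $Z\subset\overline{\F}_p^{\,(d-1)n}$ be the locus where $\rank\Psi(\bh)<r$. We bound its
dimension as in~\cite{Bi}. Since $Z$ is a cone, each of its components contains the origin. The
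diagonal $h_1=\dots=h_{d-1}$ is a linear subspace of codimension $(d-2)n$. It meets $Z$ in a copy of
$V^*$, because $\Psi_{ij}(x,\dots,x)=(d-1)!\,\partial f_i/\partial x_j(x)$ and $p>d$. Hence
$\dim Z\leq(d-1)n-\rho$.

An algebraic set of dimension $s$ and bounded total degree has $O((\#\mathcal S)^s)$ points with
all coordinates in a given finite non-empty set $\mathcal S$. Indeed, on each component of positive
dimension some coordinate is non-constant. Fixing its value lowers the dimension and, by B\'ezout's
theorem, keeps the degree bounded, so the claim follows by induction. Now let $\mathcal S$ be the
image of $\Z\cap(-B,B)$ in $\F_p$, and note that each residue has at most two preimages.
\end{proof}

\subsection{Geometry of numbers}
The first lemma is Davenport's shrinking lemma \cite[Lemma 12.6]{Da}.

\begin{lemma}\label{davenport}
Let $L$ be a real symmetric $n\times n$ matrix. For $X\geq2$, $0<\eta\leq1/X$ and $0<\theta\leq1$,
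we have
\[
\#\{x\in\Z^n:|x|<X,\ \|Lx\|<\eta\}\ll_n
\theta^{-n}\,\#\{x\in\Z^n:|x|<\theta X,\ \|Lx\|<\theta\eta\}.
\]
\end{lemma}

Let $\Lambda$ be a lattice of full rank in a Euclidean space of dimension $m$, with successive
minima $\lambda_1\leq\dots\leq\lambda_m$. We use the standard bound
\begin{equation}\label{ballcount}
\#\{v\in\Lambda\text{ of length at most }R\}\ll_m\prod_{i=1}^m(1+R/\lambda_i).
\end{equation}
For a subspace $W$ spanned by lattice vectors, let $\cov(W)$ be the covolume of $W\cap\Lambda$ in
its real span, with $\cov(\{0\})=1$. Any two such subspaces satisfy
\begin{equation}\label{submodular}
\cov(W\cap W')\cov(W+W')\leq\cov(W)\cov(W');
\end{equation}
see \cite[Lemma 5.6]{EMM}.

\subsection{Graham's problem}
The following statement was conjectured by Graham and proved in full by Balasubramanian and
Soundararajan~\cite{BS}.

\begin{lemma}\label{graham}
If $a_1,\dots,a_m$ are distinct positive integers, then $\max_{i,j}a_i/\gcd(a_i,a_j)\geq m$.
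\end{lemma}

\section{The set-up}

From now on $\cB$ is a cube of side $N$, where $p^{1/d}\leq N\leq p$. In particular $N\geq2$. Put
\[
D=\frac{N^d}{p},\qquad
S(t)=\frac1{N^n}\sum_{x\in\cB}e\Big(\frac{t\cdot F(x)}{p}\Big)\quad(t\in\F_p^r),
\]
so that $1\leq D\leq N^{d-1}$. Our goal is the following estimate.

\begin{proposition}\label{main}
Under the hypotheses of Theorem~\ref{thm1}, we have
\[
\sum_{t\neq0}|S(t)|\ll D^{-\omega+\varepsilon}.
\]
Under those of Theorem~\ref{thm2}, the same sum is $O(D^{1-n/2+\varepsilon})$ if $n\geq5$, and
$O(D^{-1}p^\varepsilon)$ if $n=4$.
\end{proposition}

By orthogonality,
\[
\cN(F,\cB)=\frac{N^n}{p^r}\Big(1+\sum_{t\neq0}S(t)\Big),
\]
so the proposition gives the asymptotic formulae of both theorems. The last assertion of
Theorem~\ref{thm1} follows on replacing $F$ by $F-c$ with $c\in\F_p^r$, which does not change $\rho$.

For $t\in\F_p^r$, $B\geq1$ and $\eta>0$, define
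\[
U(t;B,\eta)=\big\{\bh\in\Z^{(d-1)n}:\ |\bh|<B,\ \|t\Psi(\bh)/p\|<\eta\big\},
\qquad
\delta(t)=\frac{\#U(t;N,1/N)}{N^{(d-1)n}}.
\]
Since $\bh=0$ is always counted,
\begin{equation}\label{deltarange}
N^{-(d-1)n}\leq\delta(t)\leq2^{(d-1)n}.
\end{equation}

\subsection{Applying Weyl differencing}
The usual form of the next lemma loses a power of $\log N$. We must avoid this, because $D$ may be
bounded.

\begin{lemma}\label{weyl}
We have $|S(t)|^{2^{d-1}}\ll\delta(t)^{1-\varepsilon}$.
\end{lemma}

\begin{proof}
Let $L_j(\bh)$ be the $j$th coordinate of $t\Psi(\bh)/p$. We apply the Cauchy--Schwarz inequality
$d-1$ times and sum the resulting linear phase over a box, as in \cite[\S2]{Bi}. This gives
\[
|S(t)|^{2^{d-1}}\ll\frac1{N^{(d-1)n}}\sum_{|\bh|<N}\prod_{j=1}^n
\min\Big(1,\frac1{N\|L_j(\bh)\|}\Big)
\ll\sum_{k_1,\dots,k_n\geq0}2^{-(k_1+\dots+k_n)}\delta_k,
\]
where $N^{(d-1)n}\delta_k$ is the number of $\bh$ with $|\bh|<N$ and $\|L_j(\bh)\|<2^{k_j}/N$ for
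all $j$.

Fix $h_1,\dots,h_{d-2}$. Sort the admissible $h_{d-1}$ according to which of their coordinates are
negative, and according to the intervals $[i/N,(i+1)/N)$ that contain the representatives of the
$L_j(\bh)$ in $[-1/2,1/2)$. There are $O(2^{k_1+\dots+k_n})$ classes. If $x,x'$ lie in one class,
then $(h_1,\dots,h_{d-2},x-x')\in U(t;N,1/N)$. Hence
\[
\delta_k\ll\min\big(1,\,2^{k_1+\dots+k_n}\delta(t)\big)
\leq\big(2^{k_1+\dots+k_n}\delta(t)\big)^{1-\varepsilon},
\]
and the sum over $k_1,\dots,k_n$ converges.
\end{proof}

\subsection{Applying the shrinking lemma}

\begin{lemma}\label{shrink}
For $1\leq B\leq N$ we have
\begin{equation}\label{shrunk}
\#U\big(t;B,B^{d-1}N^{-d}\big)\gg\delta(t)B^{(d-1)n}.
\end{equation}
Moreover, if $t\neq0$, then
\begin{equation}\label{sup}
\delta(t)\ll D^{-\rho/(d-1)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=B/N$. For $k=1,\dots,d-1$ in turn, fix all the variables other than $h_k$ and apply
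Lemma~\ref{davenport} with $X=N$ and $\eta=\theta^{k-1}/N$. The total loss is
$O(\theta^{-(d-1)n})$, and the final value of $\eta$ is $\theta^{d-1}/N=B^{d-1}N^{-d}$. This
proves \eqref{shrunk}.

Now take $B=D^{1/(d-1)}$, so that $B^{d-1}N^{-d}=1/p$. Every $\bh\in U(t;B,1/p)$ satisfies
$t\Psi(\bh)\equiv0\bmod p$. If $t\neq0$, such an $\bh$ is counted in Lemma~\ref{singular}, and
\eqref{sup} follows.
\end{proof}

Lemma~\ref{weyl} and \eqref{sup}, summed trivially over $t$, give the range \eqref{schmidt}. To go
further we shall bound the size of the sets
\[
T(\xi)=\{t\in\F_p^r\setminus\{0\}:\ \delta(t)\geq\xi\},\qquad 0<\xi\leq2^{(d-1)n}.
\]

\section{Intersection and dilation}

\subsection{Construction of a common solution}

\begin{lemma}\label{intersect}
For $t_0,\dots,t_r\in\F_p^r$, $B\geq1$ and $\eta>0$, we have
\[
\#\bigcap_{i=0}^rU(t_i;B,\eta)\gg B^{-r(d-1)n}\prod_{i=0}^r\#U(t_i;B,\eta).
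\]
\end{lemma}

\begin{proof}
We start with the linear case. Let $L_0,\dots,L_r$ be real $n\times n$ matrices, and let
$E_i=\{x\in\Z^n:|x|<B,\ \|L_ix\|<\eta\}$. We claim that
\begin{equation}\label{linear}
\#\bigcap_iE_i\gg B^{-rn}\prod_i\#E_i.
\end{equation}
Represent the coordinates of $L_ix$ modulo $1$ in $[-1/2,1/2)$, and sort the points $x\in E_i$
according to which coordinates of $x$ and of $L_ix$ are negative. The largest class $E_i'$
satisfies $\#E_i'\geq4^{-n}\#E_i$ and $E_i'-E_i'\subset E_i$. As $(x_0,\dots,x_r)$ runs over
$\prod_iE_i'$, the tuple $(x_1-x_0,\dots,x_r-x_0)$ takes $O(B^{rn})$ values. Let $(z_1,\dots,z_r)$
be the most frequent value. Then the set
\[
X=\{x\in E_0':\ x+z_i\in E_i'\text{ for }1\leq i\leq r\}
\]
has $\gg B^{-rn}\prod_i\#E_i$ elements, and $X-X\subset\bigcap_iE_i$. This proves \eqref{linear}.

For $0\leq k\leq d-1$, let $J_k$ be the number of tuples
$(\bh^{(0)},\dots,\bh^{(r)})\in\prod_iU(t_i;B,\eta)$ such that $h_l^{(0)}=\dots=h_l^{(r)}$ for all
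$l\leq k$. Suppose that $k<d-1$, and fix all the vectors $h_l^{(i)}$ with $l\neq k+1$. By
multilinearity, the admissible vectors $h_{k+1}^{(i)}$ form a set $E_i$ of the above type. The
contribution to $J_k$ is $\prod_i\#E_i$, and the contribution to $J_{k+1}$ is $\#\bigcap_iE_i$.
Summing \eqref{linear} over the fixed vectors gives $J_{k+1}\gg B^{-rn}J_k$. Hence
$J_{d-1}\gg B^{-r(d-1)n}J_0$, which is the assertion.
\end{proof}

\begin{lemma}\label{common}
There is a constant $C_0=C_0(n,r,d)$ with the following property. Suppose that $\rho\geq1$ and
$0<\xi\leq2^{(d-1)n}$, and put $B=C_0\xi^{-(r+1)/\rho}$. Then $B\geq1$. If $B\leq N$ and
$t_0,\dots,t_s\in T(\xi)$ with $s\leq r$, then there are $\bh\in\Z^{(d-1)n}$ and
$y_0,\dots,y_s\in\Z^n$ such that $\Psi(\bh)$ has rank $r$ modulo $p$ and
\[
t_i\Psi(\bh)\equiv y_i \bmod p,\qquad |y_i|<B^{d-1}/D\qquad(0\leq i\leq s).
\]
\end{lemma}

\begin{proof}
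We have $B\geq1$ if $C_0$ is large. By repeating $t_0$, we may assume that $s=r$. By
\eqref{shrunk} and Lemma~\ref{intersect}, the sets $U(t_i;B,B^{d-1}N^{-d})$ have
$\gg\xi^{r+1}B^{(d-1)n}$ common elements. By Lemma~\ref{singular}, the rank of $\Psi(\bh)$ is less
than $r$ for
\[
O\big(B^{(d-1)n-\rho}\big)=O\big(C_0^{-\rho}\xi^{r+1}B^{(d-1)n}\big)
\]
of them. Neither implied constant depends on $C_0$, so for large $C_0$ some common element gives
rank $r$. Finally, $pB^{d-1}N^{-d}=B^{d-1}/D$.
\end{proof}

\subsection{Estimation of the number of lattices with a short vector}
This subsection is needed only for Theorem~\ref{thm2}. Let $M$ be an invertible symmetric
$n\times n$ matrix over $\F_p$, and let $1\leq N\leq p$. For $t\in\F_p^\times$, consider the lattice
\[
\Lambda_t=\{(x,y)\in\Z^n\times\Z^n:\ y\equiv tMx\bmod p\},
\]
with the Euclidean norm defined by
\[
|(x,y)|_*^2=\frac{1}{N^2}\sum_jx_j^2+\frac{N^2}{p^2}\sum_jy_j^2.
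\]
Let $\lambda_i(t)$ be its successive minima. For a subspace $W\subset\Q^{2n}$, let $\cov_t(W)$ be
the covolume of $W\cap\Lambda_t$.

Since $M$ is symmetric, the symplectic form $(x\cdot y'-x'\cdot y)/p$ takes integer values on
$\Lambda_t$. Its absolute value is at most $|(x,y)|_*|(x',y')|_*$. The vectors of norm less than $1$
therefore span an isotropic subspace, and so
\begin{equation}\label{isotropic}
\lambda_{n+1}(t)\geq1.
\end{equation}

\begin{lemma}\label{nondiv}
For $Y>0$ we have
\[
\#\{t\in\F_p^\times:\ \lambda_1(t)\leq1/Y\}\ll p^{1+\varepsilon}Y^{-2}.
\]
\end{lemma}

\begin{proof}
The standard Euclidean norm is at most $p\,|\cdot|_*$, so $\lambda_1(t)\geq1/p$. We may thus assume
that $1\leq Y\leq p$, and that $p$ is large. Fix a small $\nu>0$, to be chosen in terms of $n$ and
$\varepsilon$. Let $A=p^\nu$, and let $\mathcal P$ be the set of primes in $[A,2A]$. We may assume
that $4\leq2A<p$. Put
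\[
\kappa=\log_A(2A)\in(1,2],\qquad c=9n,\qquad \ell_t(W)=\log_A\cov_t(W),
\]
and define
\[
m(t)=\min_{W\neq\{0\}}\Big(\frac{\ell_t(W)}{\dim W}-c\dim W\Big).
\]
The minimum exists, because only finitely many $W$ have covolume below a given bound. Taking for
$W$ the line through a shortest vector, we see that $m(t)\leq\log_A\lambda_1(t)$. We shall bound
\[
G(u)=\#\{t\in\F_p^\times:\ m(t)\leq-u\}
\]
by a recursion in $u$.

\smallskip
\emph{Step 1: nearly minimal subspaces are unique.} Every subspace $W$ of dimension $k\geq0$
satisfies $\ell_t(W)\geq km(t)+ck^2$. If $k\geq1$, call $W$ \emph{nearly minimal for $t$} when
\[
\ell_t(W)\leq km(t)+ck^2+8n.
\]
Suppose that two distinct subspaces of dimension $k$ are nearly minimal. Their intersection and sum
have dimensions $k-j$ and $k+j$ with $j\geq1$. Then \eqref{submodular} gives
\[
2km(t)+2ck^2+2cj^2\leq2km(t)+2ck^2+16n,
\]
which is false. Hence each $t$ has at most $2n$ nearly minimal subspaces.

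\smallskip
\emph{Step 2: the effect of a dilation.} For $a,b\in\mathcal P$, put $t'=tab^{-1}\in\F_p^\times$ and
$g(x,y)=(bx,ay)$. Then $g\Lambda_t\subset\Lambda_{t'}$, and $g$ has operator norm at most
$A^\kappa$. Therefore
\[
\ell_{t'}(gW)\leq\ell_t(W)+\kappa\dim W
\]
for every $W$, and so $m(t')\leq m(t)+\kappa$. Exchanging $a$ and $b$ gives
$m(t)\leq m(t')+\kappa$. If $W$ has dimension $k$ and attains the minimum defining $m(t)$, it
follows that
\[
\ell_{t'}(gW)\leq km(t')+ck^2+2k\kappa.
\]
As $2k\kappa\leq8n$, the subspace $gW$ is nearly minimal for $t'$.

\smallskip
\emph{Step 3: split subspaces have covolume at least $1$.} Call $W$ \emph{split} if
$W=W_1\times W_2$ with $W_1,W_2\subset\Q^n$, say of dimensions $i$ and $j$. Then $W\cap\Z^{2n}$ has
covolume at least $N^{-i}(N/p)^j$. Its sublattice $W\cap\Lambda_t$ is the kernel of the map
$(x,y)\mapsto y-tMx\bmod p$. The primitive lattices $W_1\cap\Z^n$ and $W_2\cap\Z^n$ reduce modulo $p$
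to spaces of dimensions $i$ and $j$, and $tM$ is invertible. The image of the map thus has at least
$p^{\max(i,j)}$ elements. Since $1\leq N\leq p$,
\[
\cov_t(W)\geq p^{\max(i,j)-j}N^{j-i}\geq1.
\]

\smallskip
\emph{Step 4: an invariant that records $a$ and $b$.} Let $W$ be a subspace of dimension $k$ that is
not split, and let $w\in\bigwedge^k\Z^{2n}$ be the exterior product of a basis of $W\cap\Z^{2n}$.
Write $w=\sum_iw_i$ with $w_i\in\bigwedge^i\Z^n\otimes\bigwedge^{k-i}\Z^n$, where the first factor
corresponds to $x$. At least two of the $w_i$ are non-zero. Otherwise $W$ would be stable under
$(x,y)\mapsto(2x,y)$, and hence split. Let $i<j$ be the least and greatest indices of non-zero
components, and put
\[
\gamma(W)=\frac{\gcd(w_i)}{\gcd(w_j)},
\]
where $\gcd$ denotes the greatest common divisor of the coordinates. This ratio is unchanged when
$w$ is rescaled. Since $g$ multiplies each $w_l$ by $b^la^{k-l}$, we have
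\begin{equation}\label{gamma}
\gamma(gW)=(a/b)^{j-i}\gamma(W).
\end{equation}
If $\cov_t(W)<1$, then the standard Euclidean norm of $w$ is at most $p^{2n}$. In that case the
numerators and denominators of both $\gamma(W)$ and $\gamma(gW)$ are at most $p^{4n}$. Each of these
two numbers then has non-zero order at no more than $8n/\nu$ primes of $\mathcal P$.

\smallskip
\emph{Step 5: the recursion.} Let $u>2nc$. For each $t$ with $m(t)\leq-u$, choose a subspace $W_t$
attaining the minimum. If $k=\dim W_t$, then $\ell_t(W_t)=k(m(t)+ck)<0$, so $W_t$ is not split by
Step~3. Consider the triples $(t,a,b)$ with $m(t)\leq-u$, with $a\neq b$ in $\mathcal P$, and with
\[
\ord_a\gamma(W_t)=\ord_b\gamma(W_t)=0.
\]
By Step~4 and Chebyshev's estimate, there are $\gg G(u)A^2(\log A)^{-2}$ of them.

Send such a triple to the pair $(t',gW_t)$. By Steps~1 and~2, at most $2nG(u-\kappa)$ pairs occur.
By \eqref{gamma}, the number $\gamma(gW_t)$ has non-zero order at $a$ and at $b$. So a pair leaves at
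most $(8n/\nu)^2$ choices for $(a,b)$, and these determine $t$. We conclude that
$G(u)\ll_{n,\nu}A^{-2}(\log A)^2G(u-\kappa)$. For large $p$ this gives
\[
G(u)\leq A^{-(2-\nu)\kappa}G(u-\kappa)\qquad(u>2nc).
\]
We iterate until the argument is at most $2nc$, and then use $G\leq p$. This yields
\[
G(u)\leq pA^{-(2-\nu)(u-2nc)},
\]
which also holds trivially for $u\leq2nc$. With $u=\log_AY$, the number to be estimated is at most
\[
pY^{-2+\nu}A^{4nc}\leq p^{1+(1+4nc)\nu}Y^{-2}.
\]
It remains to take $\nu=\varepsilon/(1+4nc)$.
\end{proof}

\section{The end game}

We first count the large values, and then deduce Proposition~\ref{main}.

\begin{lemma}\label{count1}
Under the hypotheses of Theorem~\ref{thm1}, we have $\#T(\xi)\ll\xi^{-r(r+1)^2(d-1)/\rho}$.
\end{lemma}

\begin{proof}
Let $B$ be as in Lemma~\ref{common}. We must show that $\#T(\xi)\ll B^{r(r+1)(d-1)}$. If $B>N$, then
$\#T(\xi)\leq p^r\leq N^{rd}\leq B^{rd}$. This suffices, since $d\leq(r+1)(d-1)$.

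Suppose that $B\leq N$ and that $T(\xi)$ is not empty. Fix a basis $t_1,\dots,t_s\in T(\xi)$ of the
span of $T(\xi)$, so that $1\leq s\leq r$. Let $t_0=c_1t_1+\dots+c_st_s$ be any element of $T(\xi)$,
and take $\bh$ and $y_0,\dots,y_s$ from Lemma~\ref{common}. The map $t\mapsto t\Psi(\bh)$ is linear
and injective on $\F_p^r$. Hence $y_1,\dots,y_s$ are linearly independent modulo $p$, and
\[
y_0\equiv c_1y_1+\dots+c_sy_s\bmod p.
\]
Choose $s$ coordinates in which $y_1,\dots,y_s$ have a determinant $\Delta\not\equiv0\bmod p$. By
Cramer's rule, $c_i\equiv\Delta_i\Delta^{-1}\bmod p$, where $\Delta,\Delta_1,\dots,\Delta_s$ are
integers of absolute value at most $s!\,B^{s(d-1)}$. These $s+1$ integers determine $t_0$, and there
are $O(B^{s(s+1)(d-1)})$ choices for them.
\end{proof}

\begin{lemma}\label{count2}
Under the hypotheses of Theorem~\ref{thm2}, we have $\#T(\xi)\ll D^{-1}\xi^{-2/n-\varepsilon}$.
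\end{lemma}

\begin{proof}
Here $r=1$, $d=2$ and $\rho=n$, and $\Psi(h)$ is the transpose of $Mh$, where $M$ is the Hessian
matrix of $F$. Since $D\leq p$ and $\xi\leq2^n$, we may assume that $p$ is large.

Suppose first that $\xi\leq p^{-n/8}$. Each $x\in U(t;N,1/N)$ gives a vector $(x,y)\in\Lambda_t$ of
norm at most $\sqrt{2n}$. By \eqref{ballcount} and \eqref{isotropic},
\[
N^n\delta(t)\ll\big(1+1/\lambda_1(t)\big)^n.
\]
If $N\xi^{1/n}$ exceeds a suitable constant, it follows that $\lambda_1(t)\ll(N\xi^{1/n})^{-1}$ for
all $t\in T(\xi)$. Lemma~\ref{nondiv} then gives
\[
\#T(\xi)\ll p^{1+\varepsilon}\big(N\xi^{1/n}\big)^{-2}=p^\varepsilon D^{-1}\xi^{-2/n}.
\]
If $N\xi^{1/n}$ is bounded, this estimate is trivial. As $p^\varepsilon\leq\xi^{-8\varepsilon/n}$,
the lemma follows in this range after renaming $\varepsilon$.

Now suppose that $\xi>p^{-n/8}$. Then $B=C_0\xi^{-2/n}\leq C_0p^{1/4}\leq N$. Put $H=B/D$, so that
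$2H^3<p$. Given $t,t'\in T(\xi)$, apply Lemma~\ref{common} to this pair, and pick a coordinate of
$\Psi(h)$ that is non-zero modulo $p$. We find a rational number $q(t,t')$ which reduces to $t/t'$
modulo $p$, and whose numerator and denominator are non-zero and less than $H$ in absolute value.

Fix $t_1\in T(\xi)$. The numbers $q(t,t_1)$ and $q(t,t')q(t',t_1)$ have the same reduction modulo
$p$. Clearing denominators gives a congruence between two integers of absolute value less than
$H^3<p/2$. Hence
\[
q(t,t_1)=q(t,t')\,q(t',t_1).
\]
So the numbers $q(t,t_1)$, for $t\in T(\xi)$, are distinct non-zero rationals, and each of their
ratios has numerator less than $H$ in absolute value. At least half of them have the same sign.
Multiplying these by a common factor, we obtain distinct positive integers $a_1,\dots,a_m$ with
$m\geq\#T(\xi)/2$ and $a_i/\gcd(a_i,a_j)<H$ for all $i,j$. Lemma~\ref{graham} now gives
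\[
\#T(\xi)<2H\ll D^{-1}\xi^{-2/n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
By Lemma~\ref{weyl}, \eqref{deltarange} and \eqref{sup}, we have
\begin{equation}\label{dyadic}
\sum_{t\neq0}|S(t)|\ll\sum_{\xi}\xi^{2^{1-d}(1-\varepsilon)}\,\#T(\xi),
\end{equation}
where $\xi$ runs over the integral powers of $2$ with $\xi\leq2^{(d-1)n}$ and
$N^{-(d-1)n}\ll\xi\ll D^{-\rho/(d-1)}$.

Under the hypotheses of Theorem~\ref{thm1},
\[
2^{1-d}-\frac{r(r+1)^2(d-1)}{\rho}=\frac{(d-1)\omega}{\rho}>0.
\]
By Lemma~\ref{count1}, the sum \eqref{dyadic} is therefore
\[
\ll\sum_\xi\xi^{(d-1)\omega/\rho-\varepsilon}\ll D^{-\omega+n\varepsilon}.
\]

Under the hypotheses of Theorem~\ref{thm2}, we have $\xi\ll D^{-n}$, and Lemma~\ref{count2} bounds
\eqref{dyadic} by
\[
\ll D^{-1}\sum_\xi\xi^{1/2-2/n-2\varepsilon}.
\]
If $n\geq5$, the exponent is positive, and the last expression is $O(D^{1-n/2+2n\varepsilon})$. If
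$n=4$, we use $\xi\gg N^{-4}\geq p^{-4}$ to see that it is $O(D^{-1}p^{8\varepsilon})$. Renaming
$\varepsilon$ gives the proposition, and with it Theorems~\ref{thm1} and~\ref{thm2}.
\end{proof}

\end{document}
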